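\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\mtx}[1]{\bm{\mathsf{#1}}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Rh}{\widehat{\mtx R}}
\newcommand{\Qh}{\widehat{\mtx Q}}
\newcommand{\loss}{\|\Qh^\trans\Qh-\mtx I\|_F}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\range}{range}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
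\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Stable Matrix-Free Q-less QR with the Optimal\\ Number of Operator Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines the cost of computing, stably and in limited memory, the triangular QR factor of a tall $m\times n$ operator $\mtx M$. Balabanov, Melnichenko and Mahoney used a random sketch and $3n$ operator applications to obtain a loss of orthogonality $\Oh(u\cond(\mtx M))$ for $\cond(\mtx M)\lesssim u^{-1}$. We obtain this guarantee deterministically with $2n$ applications, the cost of unstabilized Cholesky QR, by letting the computed rows of the factor precondition the remaining ones. The bound holds in their error-shaping model, has better dependence on $n$, and is essentially optimal with respect to the errors of a black-box operator. A blocked method with room for $b$ long vectors needs only $2n-b$ applications.

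We then prove that $2n-b$ is optimal. For sufficiently tall operators and sufficiently small $u$, no algorithm with that much memory reaches working accuracy with fewer applications. This covers adaptive and randomized algorithms with unlimited computation, and it holds already for operators of condition number at most $3$.
\end{abstract}

\section{Introduction}

Let $\mtx M\in\R^{m\times n}$, with $m\gg n$, be accessible only through routines that apply $\mtx M$ and $\mtx M^\trans$. A \emph{Q-less QR factorization} is an upper-triangular matrix $\mtx R$ for which $\mtx M\mtx R^{-1}$ has orthonormal columns. It is used to precondition least-squares problems, to apply orthogonal projectors and to evaluate the Woodbury formula~\cite{BMM}. In these settings an $m\times n$ array may be too large to store, so the relevant costs are the number of operator applications and the number of length-$m$ vectors held in memory.

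Cholesky QR (CholQR) factorizes the Gram matrix $\mtx G=\mtx M^\trans\mtx M$, which it assembles with $2n$ applications. Its loss of orthogonality grows like $u\cond(\mtx M)^2$, where $u$ is the unit roundoff. Balabanov, Melnichenko and Mahoney~\cite{BMM} reduce the loss to $\Oh(u\cond(\mtx M))$ by preconditioning. Their deterministic methods use $4n$ and $6n$ applications and are proved stable for $\cond(\mtx M)$ up to $u^{-1/2}$ and $u^{-3/4}$, respectively. Their main algorithm, CQRRTO, builds the preconditioner from a random sketch, uses $3n$ applications and reaches $u^{-1}$.

Each of these methods pays for its preconditioner with at least one extra pass over the operator. We show that this pass is unnecessary, and that no further saving is possible beyond one application per stored vector.

\subsection{Definitions and notation}

We follow the notation of~\cite{BMM}. Brackets, as in $\mtx M[\vct x]$ and $\mtx M^\trans[\vct y]$, denote the inexact output of an operator routine. One \emph{application} is a forward or adjoint call on one vector. Vectors of length $m$ are called \emph{long}. We write $\cond_2$ for the spectral condition number, $\cond_F(\mtx X)=\|\mtx X\|_F/\sigma_{\min}(\mtx X)$, and $\gamma_k=ku/(1-ku)$ for $ku<1$. The exact factorization is $\mtx M=\mtx Q\mtx R$. For a computed factor $\Rh$ we put $\Qh=\mtx M\Rh^{-1}$ and call $\loss$ the \emph{loss of orthogonality}. Logarithms are natural unless a base is shown.

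\subsection{Summary of contributions}

\paragraph{Prior work.}
Three lines of work are relevant.

\textit{Preconditioned Cholesky QR.}
For stored matrices, CholQR has been stabilized by repetition~\cite{Yamamoto}, shifts~\cite{Fukaya}, sketching~\cite{Balabanov,GarrisonIpsen} and mixed precision~\cite{LiuFasi}. The matrix-free analysis and the error-shaping model used here are due to~\cite{BMM}.

\textit{Conjugate directions and bidiagonalization.}
In exact arithmetic our algorithms are conjugate direction methods for $\mtx G$, which go back to~\cite{Fox,HestenesStiefel}. In particular, Algorithm~\ref{alg:sp} is then equivalent to the robust incomplete factorization of Benzi and T\r{u}ma~\cite{BenziTuma} without dropping. Rounding errors in such processes are studied in~\cite{Rozloznik} for an explicitly given weight matrix, and Stewart~\cite{Stewart} analyzes a Q-less Gram--Schmidt process with reorthogonalization. Barlow~\cite{Barlow}, building on~\cite{SimonZha}, proves a normwise backward error bound for Golub--Kahan--Lanczos bidiagonalization in which only the short vectors are reorthogonalized. That result already points to a deterministic Q-less method with $2n-1$ products, and backward stability is a stronger property than small loss of orthogonality. We therefore do not claim novelty for a normwise stable method with about $2n$ products as such. The new upper bounds are the error-shaping estimate with its constants and the count $2n-b$.

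\textit{Query lower bounds.}
The matrix--vector lower bounds of~\cite{Sun,DEM,HHT} allow unlimited memory, and in that setting $n$ forward applications determine $\mtx M$. Tradeoffs between memory and queries are known for convex optimization~\cite{Marsden} and for succinct Boolean matrix--vector multiplication~\cite{CKL}. Our proof borrows the cut-and-paste and corruption techniques of communication complexity~\cite{KN}. We know of no earlier lower bound above $n$ for the present problem.

\paragraph{Contributions.}
The results are as follows; see also Table~\ref{tab:summary}.
\begin{itemize}
\item \textbf{Stability at the cost of CholQR.}
The deterministic algorithm SPCholQR uses $2n$ applications and one long vector. For $n\ge20$, its hypothesis is weaker and its leading error term is smaller than those given by the main theorem of~\cite{BMM} for \emph{any} preconditioner (Theorem~\ref{thm:sp} and Remark~\ref{rem:compare}).
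\item \textbf{A blocked method.}
The deterministic algorithm BCDQR uses $2n-b$ applications, grouped into $2\lceil n/b\rceil-1$ block calls, and is stable for black-box operators with $\cond(\mtx M)\lesssim u^{-1}$ (Theorem~\ref{thm:block}).
\item \textbf{Matching lower bounds.}
The dependence of our loss bound on black-box errors is optimal up to a small constant factor (Proposition~\ref{prop:accuracy}). The count $2n-b$ is exactly optimal when $m\gtrsim n^3\log n$ and $u$ is small. The leading term $2n$ is optimal as soon as $b/n$, $n/m$ and $\log m/\log(1/u)$ tend to zero (Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact}).
\end{itemize}

\begin{table}[htb]
\caption{Q-less methods for black-box operators, with $\kappa=\cond(\mtx M)$, block size $b$ and memory $\Oh(mb+n^2)$. Factors polynomial in the dimensions are suppressed in the last two columns. The first four rows are from~\cite{BMM}.}
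\label{tab:summary}
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
Method & Randomized & Applications & Block calls & Loss & Admissible range\\
\midrule
CholQR & no & $2n$ & $2\lceil n/b\rceil$ & $u\kappa^2$ & $\kappa\lesssim u^{-1/2}$\\
CholQR2 & no & $4n$ & $4\lceil n/b\rceil$ & $u\kappa$ & $\kappa\lesssim u^{-1/2}$\\
sCholQR3 & no & $6n$ & $6\lceil n/b\rceil$ & $u\kappa$ & $\kappa\lesssim u^{-3/4}$\\
CQRRTO & yes & $3n$ & $3\lceil n/b\rceil$ & $u\kappa$ & $\kappa\lesssim u^{-1}$\\
\midrule
SPCholQR ($b=1$) & no & $2n$ & $2n$ & $u\kappa$ & $\kappa\lesssim u^{-1}$\\
BCDQR & no & $2n-b$ & $2\lceil n/b\rceil-1$ & $u\kappa$ & $\kappa\lesssim u^{-1}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}
Sections~\ref{sec:sp} and~\ref{sec:block} present the two algorithms, and Section~\ref{sec:stability} states their stability. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:conclusion} discusses what remains open. The longer proofs are in Appendix~\ref{app:proofs}.

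\section{Self-preconditioned Q-less Cholesky QR}\label{sec:sp}

Suppose that the first $j-1$ rows $[\mtx R_{11}\ \ \mtx R_{12}]$ of $\mtx R$ are known, and let $\mtx R_{22}$ be the unknown trailing block. Then
\begin{equation}\label{eq:Pj}
\mtx P_j=\begin{bmatrix}\mtx R_{11}&\mtx R_{12}\\ \mtx 0&\mtx I\end{bmatrix}
\qquad\text{satisfies}\qquad
\mtx P_j^{-\trans}\mtx G\mtx P_j^{-1}=\begin{bmatrix}\mtx I&\mtx 0\\ \mtx 0&\mtx R_{22}^\trans\mtx R_{22}\end{bmatrix}.
\end{equation}
Column $j$ of the latter matrix is row $j$ of $\mtx R$, transposed and multiplied by $R_{jj}$. Evaluating this column takes one forward and one adjoint application, which gives Algorithm~\ref{alg:sp}.

\begin{algorithm}[htb]
\small
\caption{Self-preconditioned Q-less CholQR (SPCholQR)}\label{alg:sp}
\begin{algorithmic}[1]
\Statex \textbf{Input:} linear operator $\mtx M$. \quad \textbf{Output:} upper-triangular $\mtx R$.
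\State $\mtx R\gets\mtx I$
\For{$j=1,\dots,n$} \Comment{the array $\mtx R$ now holds $\mtx P_j$}
\State Solve $\mtx R\vct x=\vct e_j$ by back substitution \Comment{$x_j=1$ and $x_k=0$ for $k>j$}
\State $\vct g\gets\mtx M^\trans[\mtx M[\vct x]]$
\State Solve $\mtx R^\trans\vct h=\vct g$ by forward substitution \label{line:fwd}
\State $R_{jj}\gets\sqrt{h_j}$, and $R_{jk}\gets h_k/R_{jj}$ for $k>j$
\EndFor
\State \textbf{return} $\mtx R$
\end{algorithmic}
\end{algorithm}

Outside the operator routines, the algorithm performs $n^3+\Oh(n^2)$ flops and no arithmetic on long vectors. In exact arithmetic $g_1=\dots=g_{j-1}=0$, so line~\ref{line:fwd} would do nothing. In finite precision it is the step on which our analysis rests. It makes the whole computation a valid floating-point evaluation of $\Rh^{-\trans}\mtx G\Rh^{-1}$, with the \emph{final} factor as preconditioner, whose result is unit upper triangular. The exact matrix is symmetric, so it must be close to $\mtx I$.

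\section{Blocking via orthogonal transformations}\label{sec:block}

Given $1\le b\le n$, put $r=\lceil n/b\rceil$ and write $n=k_1+\dots+k_r$ with $k_2=\dots=k_r=b$ and $1\le k_1\le b$. Thus $k_r=b$ also when $r=1$. Let $n_i=k_1+\dots+k_i$. Algorithm~\ref{alg:block} processes $k_i$ directions at a time and uses Householder transformations for all dense factorizations and solves.

\begin{algorithm}[htb]
\small
\caption{Block conjugate-direction Q-less QR (BCDQR)}\label{alg:block}
\begin{algorithmic}[1]
\Statex \textbf{Input:} linear operator $\mtx M$, block size $b$. \quad \textbf{Output:} upper-triangular $\mtx R$.
\State $\mtx R\gets$ the empty $0\times n$ matrix
\For{$i=1,\dots,r$}
\State Find $\mtx V_i\in\R^{n\times k_i}$ with orthonormal columns, zero below row $n_i$, such that $\mtx R\mtx V_i=\mtx 0$ \label{line:null}
\State Compute the thin QR factorization $\mtx U_i\mtx T_i=\mtx M[\mtx V_i]$
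\If{$i<r$}
\State $\mtx B_i\gets(\mtx M^\trans[\mtx U_i])^\trans$, and discard $\mtx U_i$
\Else
\State Solve $\mtx X\mtx V_{rr}=\mtx T_r$, where $\mtx V_{rr}$ is the last $b$ rows of $\mtx V_r$, and set $\mtx B_r\gets[\mtx 0\ \ \mtx X]$
\EndIf
\State $\mtx R\gets$ the upper-trapezoidal QR factor of $\left[\begin{smallmatrix}\mtx R\\ \mtx B_i\end{smallmatrix}\right]$ \label{line:update}
\EndFor
\State \textbf{return} $\mtx R$
\end{algorithmic}
\end{algorithm}

In exact arithmetic $\mtx B_i=\mtx U_i^\trans\mtx M$, and line~\ref{line:null} makes $\mtx U_i$ orthogonal to all the discarded blocks. The last block needs no adjoint call. Indeed, $\mtx U_r^\trans\mtx M$ maps $\mtx V_r$ to $\mtx T_r$ and annihilates $\mtx V_1,\dots,\mtx V_{r-1}$, which span the first $n-b$ coordinate directions.

The algorithm makes $n$ forward and $n-b$ adjoint applications. Lines~\ref{line:null} and~\ref{line:update} cost $\Oh(n^2k_i)$ flops when the trapezoidal structure is used, so the dense work totals $\Oh(mnb+n^3)$. The storage is $bm+\Oh(n^2)$ words. If the applications are issued one at a time, only $(b-1)m+\Oh(n^2)$ words are retained while a forward call is pending.

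\section{Numerical stability analysis}\label{sec:stability}

We use the standard floating-point model~\cite{Higham}, without overflow or underflow.

\subsection{Rounding errors in operator applications}

We need only the single-vector case of the model in~\cite[Definition~4.1]{BMM}.

\begin{definition}\label{def:model}
The routines for $\mtx M$ have \emph{error-shaping operators} $\mtx\Delta_{\rm out},\mtx\Delta_{\rm in},\mtx\Delta^*_{\rm out},\mtx\Delta^*_{\rm in}$ if every call satisfies
\begin{align*}
\mtx M[\vct x]&=\mtx M\vct x+\mtx\Delta_{\rm out}\vct f, & \|\vct f\|_2&\le u\|\mtx\Delta_{\rm in}\vct x\|_2,\\
\mtx M^\trans[\vct y]&=\mtx M^\trans\vct y+\mtx\Delta^*_{\rm out}\vct f^*, & \|\vct f^*\|_2&\le u\|\mtx\Delta^*_{\rm in}\vct y\|_2.
\end{align*}
They are \emph{black-box with constant $C$} if this holds with identity output shapers and with input shapers $C\|\mtx M\|_F\mtx I$. The errors may differ from call to call.
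\end{definition}

\subsection{Stability of self-preconditioned Q-less Cholesky QR}

\begin{theorem}[Stability of SPCholQR]\label{thm:sp}
Let $\mtx M=\mtx Q\mtx R$ have full column rank and satisfy Definition~\ref{def:model}. Define
\begin{align*}
u_{\rm op}:={}&u\|\mtx Q^\trans\mtx\Delta_{\rm out}\|_2\|\mtx\Delta_{\rm in}\mtx R^{-1}\|_2
+u\|\mtx R^{-\trans}\mtx\Delta^*_{\rm out}\|_2\|\mtx\Delta^*_{\rm in}\mtx Q\|_2\\
&+u^2\|\mtx R^{-\trans}\mtx\Delta^*_{\rm out}\|_2\|\mtx\Delta^*_{\rm in}\mtx\Delta_{\rm out}\|_2\|\mtx\Delta_{\rm in}\mtx R^{-1}\|_2,
\end{align*}
and let $\kappa_*:=\inf_{\mtx D}\cond_F(\mtx M\mtx D)$, the infimum being over positive diagonal matrices. If
\[
a:=\sqrt{2n}\,\bigl(u_{\rm op}+4\gamma_{n+2}\kappa_*\bigr)<\tfrac14,
\]
then Algorithm~\ref{alg:sp} completes with positive pivots, and its computed output satisfies
\[
\boxed{\loss\le\frac{a}{1-a}.}
\]
\end{theorem}
\begin{proof}
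See Appendix~\ref{app:sp}.
\end{proof}

\begin{corollary}[Black-box operators]\label{cor:bb}
For black-box routines with constant $C$, Theorem~\ref{thm:sp} holds with
\[
a=\sqrt{2n}\,\bigl(2Cu+4\gamma_{n+2}+C^2u^2\cond_F(\mtx M)\bigr)\cond_F(\mtx M).
\]
\end{corollary}
\begin{proof}
Here $u_{\rm op}=2Cu\cond_F(\mtx M)+(Cu\cond_F(\mtx M))^2$, and $\kappa_*\le\cond_F(\mtx M)$.
\end{proof}

The corresponding coefficient of $\cond_F(\mtx M)$ for CQRRTO~\cite[Corollary~4.14]{BMM} is
\[
1.25\sqrt n\,\tau\bigl(2.81\,Cu+2.5\,\gamma_n\tau(\sqrt n+\tau)\bigr),
\]
where $\tau\ge1$ is the distortion of the sketch. Corollary~\ref{cor:bb} removes $\tau$ and the failure probability, and it lowers the contribution of the dense arithmetic from order $n^2u$ to order $n^{3/2}u$.

\begin{remark}[Comparison with an arbitrary preconditioner]\label{rem:compare}
The main theorem of~\cite{BMM} (Theorem~4.7, in full Theorem~C.2) treats CholQR applied to $\mtx M^{\rm pre}=\mtx M\mtx P^{-1}$. It assumes $\gamma_n\le0.002$ and $1.05\,w\le0.2$, where $w=u_{\rm pre}\cond_F(\mtx M^{\rm pre})$, and its loss bound is at least $1.25\,w$. The coefficient defined there satisfies
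\[
u_{\rm pre}\ge1.25\,u_{\rm op}+2.5\,\gamma_n\cond_F(\mtx P)\bigl(\sqrt n+\cond_2(\mtx M^{\rm pre})\bigr).
\]
Since $\cond_F(\mtx M^{\rm pre})\ge\max\{\sqrt n,\cond_2(\mtx M^{\rm pre})\}$ and $\cond_F(\mtx M)\le\cond_F(\mtx P)\cond_2(\mtx M^{\rm pre})$, we get $w\ge1.25\sqrt n\,(u_{\rm op}+4\gamma_n\cond_F(\mtx M))$. For $n\ge20$ we have $\gamma_{n+2}\le1.101\gamma_n$, and hence $a<1.25\,w<1/4$. So Theorem~\ref{thm:sp} applies whenever that theorem does, with a smaller leading term, even if $\mtx P$ is the exact factor.
\end{remark}

\subsection{Stability of the blocked method}

\begin{theorem}[Stability of BCDQR]\label{thm:block}
There are an absolute constant $c$ and a polynomial $\pi(m,n)$, determined by the error bounds for Householder transformations, with the following property. Let $\mtx M$ have full column rank and black-box routines with constant $C$, and suppose that
\[
\delta:=\bigl(\sqrt n\,C+\pi(m,n)\bigr)u\cond_F(\mtx M)\le1/c.
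\]
Then for every $1\le b\le n$, Algorithm~\ref{alg:block} completes, $\Rh$ is nonsingular, and
\[
\boxed{\loss\le c\,\delta.}
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:block}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Attainable accuracy}

\begin{proposition}\label{prop:accuracy}
Let $m\ge n\ge2$, $\kappa^2\ge n+8$ and $Cu\kappa\le1$. Suppose that an algorithm, with any amount of memory and any number of applications, attains $\loss\le\delta$ with probability greater than $1/2$ for every $\mtx M$ with $\cond_F(\mtx M)\le\kappa$ and all black-box routines with constant $C$. Then
\[
\delta\ge\frac{a_*}{1+a_*},\qquad a_*:=2\sqrt{n-1}\,Cu\kappa.
\]
\end{proposition}
\begin{proof}
Assume $\delta<1$, and put $\epsilon=Cu\kappa$ and $\mu=(\kappa^2-n+1)^{1/2}\ge3$. Fix $\mtx Q$ with orthonormal columns and let $\mtx M_j=\mtx Q\mtx D_j$, where $\mtx D_j=\diag(\mu,1+j\epsilon,\dots,1+j\epsilon)$. Both $\mtx M_0$ and $\mtx M_2$ have $\cond_F\le\kappa$ and Frobenius norm at least $\kappa$. Exact products with $\mtx M_1$ are therefore admissible routines for both, and some output $\Rh$ is accurate for both.

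Let $\mtx W=\mtx D_0\Rh^{-1}$ and $\mtx\Pi=\diag(0,1,\dots,1)$, so that $\sigma_{\min}(\mtx W)^2\ge1-\delta$. Then
\[
2\delta\ge\|\Rh^{-\trans}(\mtx D_2^2-\mtx D_0^2)\Rh^{-1}\|_F=(4\epsilon+4\epsilon^2)\|\mtx W^\trans\mtx\Pi\mtx W\|_F\ge4\epsilon(1-\delta)\sqrt{n-1}.\qedhere
\]
\end{proof}

When the operator errors dominate, that is, when $C\gtrsim n$, both the bound and the admissible range in Corollary~\ref{cor:bb} are thus optimal up to absolute constants. For $C\gg n\gg1$ and $a\ll1$, the ratio of the upper to the lower bound tends to $\sqrt2$.

\subsection{Number of operator applications}

We measure memory in bits, so the model makes no assumption on how the data are represented or processed.

\begin{definition}\label{def:memory}
An \emph{algorithm with $T$ applications} makes at most $T$ calls and then returns an output. The type and argument of each call, and the output, are Borel functions of a random seed and the earlier responses. The algorithm has \emph{memory $S$} if the following holds for each seed and each $t$. Whenever call $t$ is a forward call, its argument and all later behavior depend on the earlier responses only through a \emph{state} that takes at most $u^{-S}$ values.
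\end{definition}

Thus $S$ counts the words of $\log_2(1/u)$ bits that are retained while a forward call is pending. The computation and workspace between calls, the seed, and the storage during adjoint calls are all unrestricted.

\begin{theorem}[Lower bound on the number of applications]\label{thm:lower}
There is an absolute constant $c_0$ with the following property. Let $m\ge n$, $0<u<1$ and $K\ge1$. Consider an algorithm with $T$ applications and memory $S$. Suppose that, for every $\mtx M\in\R^{m\times n}$ with singular values in $[1,3]$ and all routines whose errors are at most $u$ times the norm of the argument, its output satisfies $\|\widehat{\mtx G}-\mtx M^\trans\mtx M\|_2\le Ku$ with probability at least $2/3$. Then
\[
\boxed{T\ge2n-1-\frac Sm-c_0\,n\sqrt\eta,}
\qquad
\eta:=\frac{\log(Km)}{\log(1/u)}+\frac nm\log\frac{em}{n}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
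\end{proof}

These routines are black-box with $C=1$. An algorithm that expects floating-point responses can round them first, which raises $C$ to at most $5$.

The proof cuts the computation at a forward call. At the cut, the algorithm has seen a block $\mtx N$ of columns of $\mtx M$, in a suitable basis, that it will not see again. It has not yet seen another block $\mtx Z$. It must determine $\mtx N^\trans\mtx Z$. If $T$ is too small, the cut can be placed so that the state and the earlier adjoint arguments cannot encode $\mtx N$, while the later adjoint arguments cannot encode $\mtx Z$.

\begin{corollary}[Exact complexity of stable Q-less QR]\label{cor:exact}
For each $c\ge0$ there is $c'$ such that the following holds for fixed $1\le b\le n$ and $m\ge c'n^3\log(2n)$. Consider, as $u\to0$, algorithms with memory at most $(1+o(1))\bigl((b-1)m+cn^2\bigr)$. If they attain $\loss\le u^{1-o(1)}$ with probability at least $2/3$ on the inputs of Theorem~\ref{thm:lower}, then for all sufficiently small $u$ they need
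\[
\boxed{T\ge2n-b.}
\]
\end{corollary}
\begin{proof}
If the loss is at most $\delta\le1/2$, then $\|\Rh\|_2^2\le18$ and $\|\Rh^\trans\Rh-\mtx M^\trans\mtx M\|_2\le18\delta$. So Theorem~\ref{thm:lower} applies with $K=u^{-o(1)}$. As $u\to0$, its bound is at least
\[
2n-b-cn^2/m-c_0n\sqrt{(n/m)\log(em/n)}-o(1).
\]
This exceeds $2n-b-1$ when $c'$ is large, and $T$ is an integer.
\end{proof}

With floating-point words of $(1+o(1))\log_2(1/u)$ bits, BCDQR meets this memory bound for an absolute constant $c$. It uses exactly $2n-b$ applications, and it does so throughout the range of Theorem~\ref{thm:block}.

\begin{remark}[The precision term]
Some dependence on the target accuracy is unavoidable in Theorem~\ref{thm:lower}. A Gaussian sketch with $\Oh(n/\delta^2)$ rows approximates $\mtx G$ to relative accuracy $\delta$ using only $n$ applications. It occupies $\Oh(n^2/\delta^2)$ words, which is $o(m)$ when $\delta\gg n/\sqrt m$.
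\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

For tall operators at high precision, stable Q-less QR with room for $b$ long vectors costs exactly $2n-b$ applications. This is also the cost of computing the Gram matrix of a well-conditioned operator. Neither ill-conditioning nor the absence of randomness increases it.

The results have some limits. The constant $c_0$ is not optimized, so we do not claim that Theorem~\ref{thm:lower} is informative in double precision. The error-shaping bound is proved for SPCholQR only, while the bound for BCDQR is normwise. Finally, each block of our algorithms depends on the previous ones, whereas the blocks within a pass of CQRRTO are independent. We report no timings, and we leave open the tradeoff between applications and rounds of adaptivity.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Stability of SPCholQR}\label{app:sp}

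\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $\vct x_j,\vct g_j$ be the computed vectors of step $j$. By Definition~\ref{def:model},
\[
\mtx R^{-\trans}(\vct g_j-\mtx G\vct x_j)=\mtx Q^\trans\mtx\Delta_{\rm out}\vct f+\mtx R^{-\trans}\mtx\Delta^*_{\rm out}\vct f^*,
\]
where $\|\vct f\|_2\le u\|\mtx\Delta_{\rm in}\mtx R^{-1}\|_2\|\mtx R\vct x_j\|_2$ and $\|\vct f^*\|_2\le u\|\mtx\Delta^*_{\rm in}(\mtx Q\mtx R\vct x_j+\mtx\Delta_{\rm out}\vct f)\|_2$. This vector has norm at most $u_{\rm op}\|\mtx R\vct x_j\|_2$, so
\begin{equation}\label{eq:gram-error}
\vct g_j=\mtx R^\trans(\mtx I+\mtx E_j)\mtx R\vct x_j\quad\text{with}\quad\|\mtx E_j\|_2\le u_{\rm op}.
\end{equation}

\emph{An a priori estimate.}
Suppose for now that the run completes with pivots $\rho_j=\widehat R_{jj}>0$. Put $\mtx W=\mtx R\Rh^{-1}$, $\mtx H=\mtx W^\trans\mtx W=\Qh^\trans\Qh$ and $\zeta=\|\mtx H-\mtx I\|_F$, and suppose also that $\zeta\le1/3$. We show that $\zeta\le a/(1-a)$.

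Substitution with a triangular matrix $\mtx P$ is exact for a matrix $\mtx P+\delta\mtx P$ with $|\delta\mtx P|\le\gamma_n|\mtx P|$ \cite[Theorem~8.5]{Higham}. The first $j-1$ rows of the computed $\mtx P_j$ are those of $\Rh$. Entry $j$ of $\vct x_j$ is exactly $1$ and the later entries are exactly $0$. Hence
\begin{equation}\label{eq:back}
(\Rh+\mtx A_j)\vct x_j=\rho_j\vct e_j,\qquad|\mtx A_j|\le\gamma_n|\Rh|.
\end{equation}
The forward substitution gives $\vct g_j=(\mtx P_j+\delta\mtx P)^\trans\vct h$. For $k\ge j$, the entry $h_k$ equals $\rho_j\widehat R_{jk}$ up to at most two rounding factors. So the last $n-j+1$ terms of this product add up to $\rho_j$ times a componentwise perturbation of row $j$ of $\Rh$. That is,
\begin{equation}\label{eq:forward}
(\Rh+\mtx A_j')^\trans\vct t_j=\vct g_j/\rho_j,\qquad|\mtx A_j'|\le\gamma_{n+2}|\Rh|,
\end{equation}
where $\vct t_j=(h_1/\rho_j,\dots,h_{j-1}/\rho_j,1,0,\dots,0)^\trans$.

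For every positive diagonal $\mtx D$ we have $\Rh\mtx D=\mtx W^{-1}\mtx R\mtx D$ and $\cond_2(\mtx W)\le\sqrt2$. Therefore
\[
\|\mtx A_j\Rh^{-1}\|_2\le\|\mtx A_j\mtx D\|_F\|(\Rh\mtx D)^{-1}\|_2\le\gamma_{n+2}\cond_F(\Rh\mtx D)\le\sqrt2\,\gamma_{n+2}\cond_F(\mtx M\mtx D),
\]
and likewise for $\mtx A_j'$. Both norms are thus at most $\psi:=\sqrt2\,\gamma_{n+2}\kappa_*$. The hypothesis $a<1/4$ gives $\psi<1/16$ and $u_{\rm op}<0.18$. Combining \eqref{eq:gram-error}--\eqref{eq:forward},
\[
\vct t_j=(\mtx I+\mtx A_j'\Rh^{-1})^{-\trans}\,\mtx W^\trans(\mtx I+\mtx E_j)\mtx W\,(\mtx I+\mtx A_j\Rh^{-1})^{-1}\vct e_j.
\]
Consequently,
\[
\|\vct t_j-\mtx H\vct e_j\|_2\le\|\mtx H\|_2\left(\frac{1+u_{\rm op}}{(1-\psi)^2}-1\right)
\le(1+\zeta)(u_{\rm op}+2.7\psi)\le(1+\zeta)\frac a{\sqrt{2n}}.
\]
The matrix $\mtx T=[\vct t_1\ \cdots\ \vct t_n]$ is unit upper triangular. So the symmetric matrix $\mtx H-\mtx I$ agrees with $\mtx H-\mtx T$ on and below the diagonal. This gives $\zeta\le\sqrt2\,\|\mtx H-\mtx T\|_F\le a(1+\zeta)$, as required.

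\emph{Removing the two suppositions.}
Record the matrices $\mtx E_j$ and the relative errors of all arithmetic operations in the actual run. If that run breaks down, set the remaining ones to zero. For $\theta\in[0,1]$, consider the run in which all these quantities are multiplied by $\theta$. It obeys the same error bounds, so the a priori estimate applies to it.

Let $\Theta$ be the set of $\theta$ for which this run completes with $\zeta\le1/3$. By \eqref{eq:Pj}, $0\in\Theta$. The set is open in $[0,1]$, since a run with positive pivots depends continuously on $\theta$ and $a/(1-a)<1/3$. It is closed, since on $\Theta$ every pivot is at least $\sigma_{\min}(\Rh)\ge\sqrt{3/4}\,\sigma_{\min}(\mtx M)$, so no division or square root degenerates in a limit. Hence $1\in\Theta$.
\end{proof}

\subsection{Stability of BCDQR}\label{app:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
All symbols refer to computed quantities, and the constants in $\Oh(\cdot)$ are absolute. Put $\sigma=\sigma_{\min}(\mtx M)$. Take $c$ large, so that $\delta$ is small.

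Householder factorizations, updates and solves are normwise backward stable, and their computed orthogonal factors are close to exact ones, with errors bounded by $u$ times a polynomial in the dimensions \cite[Ch.~19]{Higham}. Choose $\pi$ to dominate the sum of all these errors. Together with the black-box bounds, this gives the following facts.
\begin{itemize}
\item[(a)] $\sum_i\bigl(\|\mtx U_i^\trans\mtx U_i-\mtx I\|_F+\|\mtx V_i^\trans\mtx V_i-\mtx I\|_F\bigr)=\Oh(\delta)$.
\item[(b)] $\mtx U_i\mtx T_i=\mtx M\mtx V_i+\mtx E_i$ for all $i$, and $\mtx B_i=\mtx U_i^\trans\mtx M+\mtx F_i$ for $i<r$, where $\sum\|\mtx E_i\|_F^2+\sum\|\mtx F_i\|_F^2=\Oh(\delta^2\sigma^2)$.
\item[(c)] $\sum_{i<l}\|\mtx B_i\mtx V_l\|_F^2=\Oh(\delta^2\sigma^2)$.
\end{itemize}
Fact (c) holds because, at step $l$, the array $\mtx R$ is an orthogonal transform of a small perturbation of the stacked blocks $\mtx B_1,\dots,\mtx B_{l-1}$.

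By (a) and (b), $\|\mtx T_i^{-1}\|_2\le2/\sigma$. Define $\mtx Z=[\mtx V_1\mtx T_1^{-1}\ \cdots\ \mtx V_r\mtx T_r^{-1}]$, $\mtx Y=\mtx M\mtx Z$ and $y=\|\mtx Y\|_2$, so that $\|\mtx Z\|_2\le y/\sigma$. By (b), $\|\mtx Y-[\mtx U_1\ \cdots\ \mtx U_r]\|_F=\Oh(\delta)$. Hence the block diagonal of $\mtx Y^\trans\mtx Y-\mtx I$ has Frobenius norm $\Oh(\delta)$.

Let $\mtx B'$ be the stack of $\mtx B_1,\dots,\mtx B_{r-1}$, and let $\mtx Y'$ be the first $r-1$ block columns of $\mtx Y$. Again by (b),
\begin{equation}\label{eq:BZ}
\|\mtx B'\mtx Z-\mtx Y'^\trans\mtx Y\|_F=\Oh(\delta y).
\end{equation}
By (c), the strictly upper block-triangular part of $\mtx B'\mtx Z$ has Frobenius norm $\Oh(\delta)$. Symmetry now gives $\|\mtx Y^\trans\mtx Y-\mtx I\|_F=\Oh(\delta(1+y))$. Since $y^2\le1+\|\mtx Y^\trans\mtx Y-\mtx I\|_F$, it follows that $y\le2$ and
\[
\|\mtx Y^\trans\mtx Y-\mtx I\|_F=\Oh(\delta),\qquad\|\mtx Z\|_2\le2/\sigma,\qquad\|\mtx Z^{-1}\|_2\le2\|\mtx M\|_2.
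\]
The last bound uses $\mtx M=\mtx Y\mtx Z^{-1}$.

The matrix $\mtx Z$ is block upper triangular with last diagonal block $\mtx V_{rr}\mtx T_r^{-1}$. Thus $\|\mtx V_{rr}^{-1}\|_2\le4\cond_2(\mtx M)$, and the solve for $\mtx X$ completes with residual
\[
\|\mtx B_r\mtx V_r-\mtx T_r\|_F\le\pi u\bigl(\|\mtx B_r\|_2+\|\mtx M\|_F\bigr).
\]
Also $\mtx B_r\mtx V_l=\mtx 0$ exactly for $l<r$. Let $\mtx B$ be the stack of all the $\mtx B_i$. With \eqref{eq:BZ} we obtain
\[
\|\mtx B\mtx Z-\mtx I\|_F=\Oh\bigl(\delta+\delta\|\mtx B\|_2/\|\mtx M\|_2\bigr).
\]
The inequality $\|\mtx B\|_2\le2\|\mtx M\|_2\|\mtx B\mtx Z\|_2$ then gives $\|\mtx B\|_2\le3\|\mtx M\|_2$, and so $\|\mtx B\mtx Z-\mtx I\|_F=\Oh(\delta)$.

Finally, $\Rh=\mtx O(\mtx B+\delta\mtx B)$ with $\mtx O$ orthogonal and $\|\delta\mtx B\|_F\le\pi u\|\mtx B\|_2$. Hence $\mtx J=(\mtx B+\delta\mtx B)\mtx Z$ satisfies $\|\mtx J-\mtx I\|_F=\Oh(\delta)$. So $\Rh$ is nonsingular, and $\Qh=\mtx Y\mtx J^{-1}\mtx O^\trans$ has loss of orthogonality $\Oh(\delta)$.
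\end{proof}

\subsection{The lower bound}\label{app:lower}

We use two classical inequalities. Here $\mathbb B$ is the Euclidean unit ball of $\R^m$.
\begin{itemize}
\item \emph{Brudnyi--Ganzburg}~\cite{BG}. If $V\subset\R^d$ is a convex body, $E\subset V$ has positive measure and $f$ is a polynomial of degree at most $k$, then $\sup_V|f|\le(4d\vol V/\vol E)^k\sup_E|f|$.
\item \emph{Blaschke--Santal\'o}~\cite{Schneider}. An origin-symmetric convex body $P\subset\R^m$ and its polar $P^\circ$ satisfy $\vol P\cdot\vol P^\circ\le(\vol\mathbb B)^2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_1$ be a large absolute constant and $c_0=2c_1$. Put
\[
L=\log(1/u),\qquad\ell=\log(Km),\qquad\nu=c_1n\sqrt\eta,\qquad\mathcal E=mnL\eta.
\]
Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
T<2n-1-S/m-2\nu.
\end{equation}
Then $\nu<n$, so $\eta<c_1^{-2}$. In particular $m/n$ and $L/\ell$ exceed $c_1^2$, and
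\begin{equation}\label{eq:scales}
mn\ell+n^2L\log(m/n)\le\mathcal E,\qquad c_1^2\,\mathcal E=\nu^2mL/n\le\nu mL.
\end{equation}
The constants in $\Oh(\cdot)$ are absolute and independent of $c_1$, and $\poly$ stands for $(Km)^{\Oh(1)}$. By adding adjoint calls at the end, we may assume that there are exactly $T$ calls.

\paragraph{Step 1: inputs and routines.}
Let $\mathcal B$ be the cube of matrices whose entries are within $1/m$ of those of $2[\mtx I_n\ \ \mtx 0]^\trans$. Their singular values lie in $[1,3]$. Set
\[
h=u/m,\qquad\omega=u/m^4,\qquad\varrho=m^{-4},
\]
and draw $\theta_1,\dots,\theta_T$ independently and uniformly from $[0,1)$.

Our routines normalize the argument and rescale the response, so we may assume that all arguments are unit vectors. The forward routine first rounds its argument toward zero to $h\mathbb Z^n$. From now on, the \emph{argument} $\vct x_t$ of a forward call means this rounded vector. The response to call $t$ is the exact product, $\mtx M\vct x_t$ or $\mtx M^\trans\vct y_t$, rounded down entrywise to the grid $h(\mathbb Z+\theta_t)$. The total error is at most $4h\sqrt m\le u$.

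Call a run \emph{interior} if each entry of each exact product is more than $\omega$ away from the grid of its call. The product in call $t$ is independent of $\theta_t$, so a run fails to be interior with probability at most $2Tm\omega/h\le2/m$. A uniform point of $\mathcal B$ is within $\varrho$ of the boundary with probability at most $m^2n\varrho\le1/m$. By Fubini's theorem we can fix the seed and the $\theta_t$ so that the following set $\mathcal G_0$ fills at least $0.6$ of $\mathcal B$. It consists of the inputs that are at least $\varrho$ from the boundary, have an interior run and receive an accurate output. The algorithm is now deterministic.

A \emph{leaf} is a maximal set of inputs in $\mathcal B$ with the same sequence of responses. There are finitely many leaves. Each is convex, being an intersection of slabs with $\mathcal B$. Delete from $\mathcal G_0$ its points in null leaves and in leaves of which it fills less than a tenth. The remaining set $\mathcal G$ fills at least half of $\mathcal B$. The Gram matrix is quadratic in the input, so the Brudnyi--Ganzburg inequality shows that
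\begin{equation}\label{eq:leaf}
\|\mtx M'^\trans\mtx M'-\widehat{\mtx G}\|_2\le\poly\cdot u\quad\text{for all $\mtx M'$ in a leaf that meets $\mathcal G$,}
\end{equation}
where $\widehat{\mtx G}$ is the output on that leaf.

\paragraph{Step 2: the forward arguments span $\R^n$ robustly.}
We claim that the run on any $\mtx M\in\mathcal G$ satisfies
\begin{equation}\label{eq:span}
\max_{t\text{ forward}}|\vct x_t^\trans\vct\xi|\ge\|\vct\xi\|_2/\poly\qquad\text{for all }\vct\xi\in\R^n.
\end{equation}
Let $\vct\xi$ be a unit vector and let $\phi$ be the left-hand side, taken to be $0$ if there is no forward call. Let $\vct v$ be a unit vector orthogonal to all adjoint arguments; one exists since $T<m$. Put $s=\min\{\varrho,\omega/\phi\}$. The matrices $\mtx M\pm s\vct v\vct\xi^\trans$ lie in $\mathcal B$. As the run on $\mtx M$ is interior, they lie in its leaf. Their Gram matrices are
\[
\mtx M^\trans\mtx M\pm s(\mtx M^\trans\vct v\vct\xi^\trans+\vct\xi\vct v^\trans\mtx M)+s^2\vct\xi\vct\xi^\trans.
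\]
Adding and subtracting, \eqref{eq:leaf} gives $s^2\le\poly\cdot u$ and $s\|\mtx M^\trans\vct v\|_2\le\poly\cdot u$.

The first inequality rules out $s=\varrho$, because $L/\ell$ is large. So $\phi>0$ for every $\vct\xi$, and there are at least $n$ forward calls. By \eqref{eq:contra} there are then fewer than $n$ adjoint calls, and we may take $\vct v\in\range(\mtx M)$. Now $\|\mtx M^\trans\vct v\|_2\ge1$, and the second inequality reads $\omega/\phi\le\poly\cdot u$. This proves \eqref{eq:span}.

\paragraph{Step 3: the cut.}
The \emph{transcript} of a run lists the types of the calls, the forward arguments and the adjoint responses. All these vectors have length $n$, so there are $e^{\Oh(n^2L)}$ transcripts. Let $\mathcal B_\tau\subset\mathcal B$ be the set of inputs with transcript $\tau$. Since $\vol\mathcal G\ge\frac12\vol\mathcal B$, we can fix $\tau$ with
\begin{equation}\label{eq:tau}
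\vol(\mathcal G\cap\mathcal B_\tau)-\tfrac14\vol\mathcal B_\tau\ge e^{-\Oh(n^2L)}\vol\mathcal B.
\end{equation}
Step~2 applies to the forward arguments of $\tau$.

Split the calls into an \emph{early} initial segment and a \emph{late} remainder. Let $F_1,A_1$ and $F_2,A_2$ be the numbers of forward and adjoint calls in the two parts, and let $g=\lceil\nu\rceil$. As the split moves from left to right, $F_1+A_2$ increases by one at each forward call and decreases by one at each adjoint call. It starts at a value at most $T-n\le n-g$ and ends at a value at least $n$. So we can place the cut where $F_1+A_2=n-g$ and the first late call is a forward call. Put $q=n-F_1$ and $p=n-F_2$. By \eqref{eq:contra},
\begin{equation}\label{eq:gaps}
q-A_2=g\ge\nu,\qquad p-A_1=2n-T-g>S/m+\nu.
\end{equation}

Choose $\mtx U\in\R^{n\times p}$ with orthonormal columns orthogonal to the late forward arguments. Choose $\mtx V\in\R^{n\times q}$ with orthonormal columns orthogonal to the early ones. If $\vct\xi=\mtx U\vct\alpha+\mtx V\vct\beta$, then $\mtx U\vct\alpha$ has the same inner products as $\vct\xi$ with the early forward arguments. Applying \eqref{eq:span} to $\mtx U\vct\alpha$ gives $\|\vct\alpha\|_2\le\poly\cdot\|\vct\xi\|_2$, and the same holds for $\vct\beta$. So $[\mtx U\ \ \mtx V]$ has a left inverse of norm at most $\poly$, and
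\begin{equation}\label{eq:UV}
\|\mtx X\|_2\le\poly\cdot\|\mtx U\mtx X\mtx V^\trans+\mtx V\mtx X^\trans\mtx U^\trans\|_2\qquad\text{for all }\mtx X\in\R^{p\times q}.
\end{equation}

\paragraph{Step 4: many inputs with the same state.}
Let $\mathcal N$ be the set of $m\times p$ matrices with entries in $u\mathbb Z\cap[-m^{-5},m^{-5}]$, so that $\log|\mathcal N|\ge mpL-\Oh(\mathcal E)$. Let $\mtx N$ be uniform in $\mathcal N$. Independently, let $\mtx Z\in\R^{m\times q}$ have independent columns uniform in $m^{-5}\mathbb B$. Consider
\[
\mtx M(\mtx N,\mtx Z)=\mtx M_0+\mtx N\mtx U^\trans+\mtx Z\mtx V^\trans.
\]
Call the pair $(\mtx N,\mtx Z)$ \emph{valid} if $\mtx M(\mtx N,\mtx Z)\in\mathcal B_\tau$, and \emph{good} if this matrix also lies in $\mathcal G$.

The integral of $\Pr[\text{good}]-\frac14\Pr[\text{valid}]$ over all $\mtx M_0$ equals the left-hand side of \eqref{eq:tau}. The entries of $\mtx N\mtx U^\trans+\mtx Z\mtx V^\trans$ are at most $\varrho$ in magnitude, so the integrand vanishes outside a cube of volume $(1+m\varrho)^{mn}\vol\mathcal B\le2\vol\mathcal B$. We can therefore fix $\mtx M_0$, of norm at most $4$, for which the integrand is at least $\vartheta=e^{-\Oh(n^2L)}$. Then the set $\mathcal N_0$ of those $\mtx N$ with
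\begin{equation}\label{eq:N0}
\Pr_{\mtx Z}[\text{good}]-\tfrac14\Pr_{\mtx Z}[\text{valid}]\ge\vartheta/2
\end{equation}
has density at least $\vartheta/2$ in $\mathcal N$.

For valid pairs, the adjoint responses are fixed by $\tau$, the early forward responses depend only on $\mtx N$, and the late forward responses depend only on $\mtx Z$. So the state at the cut and the early adjoint arguments $\vct y_t(\mtx N)$ are functions of $\mtx N\in\mathcal N_0$. By the pigeonhole principle there is a subset $\mathcal N_1\subset\mathcal N_0$ on which
\begin{itemize}
\item the state at the cut is constant;
\item each early adjoint argument $\vct y_t(\mtx N)$ varies by at most $\omega/2$ in norm;
\item the matrix $\mtx M(\mtx N,\mtx 0)^\trans\mtx M(\mtx N,\mtx 0)$ varies by at most $u$ in norm.
\end{itemize}
These three requirements lower the logarithm of the cardinality by at most $SL$, $A_1mL+\Oh(\mathcal E)$ and $\Oh(n^2L)$, respectively. By \eqref{eq:scales} and \eqref{eq:gaps},
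\begin{equation}\label{eq:N1}
\log|\mathcal N_1|\ge(p-A_1-S/m)mL-\Oh(\mathcal E)\ge\tfrac34\nu mL.
\end{equation}

For valid pairs with $\mtx N\in\mathcal N_1$, the late adjoint arguments $\vct y_t(\mtx Z)$ and the output are functions of $\mtx Z$ alone. Let $(\mtx N,\mtx Z)$ and $(\mtx N',\mtx Z)$ be good, with $\mtx N,\mtx N'\in\mathcal N_1$. Their Gram matrices are then within $2Ku$ of each other. Up to an error of norm $u$, the difference is $\mtx U\mtx X\mtx V^\trans+\mtx V\mtx X^\trans\mtx U^\trans$ with $\mtx X=(\mtx N-\mtx N')^\trans\mtx Z$. So \eqref{eq:UV} yields
\begin{equation}\label{eq:orth}
\|(\mtx N-\mtx N')^\trans\mtx Z\|_2\le\poly\cdot u.
\end{equation}

\paragraph{Step 5: a regular subfamily.}
For nonempty $\mathcal A\subset\mathcal N$, define the symmetric convex body
\[
P(\mathcal A)=\{\vct y\in\mathbb B:\ \|(\mtx N-\mtx N')^\trans\vct y\|_2\le u\ \text{ for all }\mtx N,\mtx N'\in\mathcal A\},
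\]
and put $D(\mathcal A)=\log(\vol\mathbb B/\vol P(\mathcal A))$. Since $u\mathbb B\subset P(\mathcal A)$, we have $0\le D(\mathcal A)\le mL$.

The polar $P(\mathcal A)^\circ$ contains $\mathbb B$, so the unit cubes centered at its integer points lie in $(1+\sqrt m)P(\mathcal A)^\circ$. By the Blaschke--Santal\'o inequality it has at most $e^{D(\mathcal A)+\Oh(m\ell)}$ integer points. These include all columns of $(\mtx N-\mtx N')/u$ for $\mtx N,\mtx N'\in\mathcal A$. Hence
\begin{equation}\label{eq:size}
\log|\mathcal A|\le nD(\mathcal A)+\Oh(\mathcal E).
\end{equation}

Put $d=mp+1$ and $\vartheta'=\vartheta/(8d+8)=e^{-\Oh(n^2L)}$. Start with $\mathcal A=\mathcal N_1$. As long as $\mathcal A$ has a subset $\mathcal A'$ with $|\mathcal A'|\ge\vartheta'|\mathcal A|$ and $D(\mathcal A')\le(1-\frac\nu{2n})D(\mathcal A)$, replace $\mathcal A$ by $\mathcal A'$.

Let $k=\lceil(2n/\nu)\log(8n/\nu)\rceil$. Since $8n/\nu\le1/\eta\le m/n$, \eqref{eq:scales} gives $kn^2L\le3n\mathcal E/\nu=3\nu mL/c_1^2$. By \eqref{eq:N1}, during the first $k$ replacements we therefore keep $\log|\mathcal A|\ge\frac12\nu mL$. By \eqref{eq:size} we also keep $D(\mathcal A)\ge\nu mL/(4n)$. But $k$ replacements would give $D(\mathcal A)\le\nu mL/(8n)$. So the process stops earlier, at a set $\mathcal N_*$. With $D_*=D(\mathcal N_*)$, this set satisfies
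\begin{equation}\label{eq:regular}
D_*\ge\frac{\nu mL}{4n},\qquad
D(\mathcal A)\ge\Bigl(1-\frac\nu{2n}\Bigr)D_*\quad\text{whenever }\mathcal A\subset\mathcal N_*,\ |\mathcal A|\ge\vartheta'|\mathcal N_*|.
\end{equation}

\paragraph{Step 6: cut and paste.}
Let $\Omega_{\mtx Z}$ and $\Gamma_{\mtx Z}$ be the sets of $\mtx N\in\mathcal N_*$ for which $(\mtx N,\mtx Z)$ is valid and good, respectively. Call $\mtx Z$ \emph{useful} if
\[
|\Gamma_{\mtx Z}|\ge\tfrac14|\Omega_{\mtx Z}|+\tfrac14\vartheta|\mathcal N_*|.
\]
Summing \eqref{eq:N0} over $\mathcal N_*$ shows that $\mtx Z$ is useful with probability at least $\vartheta/4$.

Fix $\bar{\mtx N}\in\mathcal N_*$. By a volume comparison, $\mathbb B$ can be partitioned into $e^{D_*+\Oh(m\ell)}$ classes such that differences within a class lie in $\frac\omega{2u}P(\mathcal N_*)$. Give each useful $\mtx Z$ a \emph{label} that records
\begin{itemize}
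\item[(i)] $\mtx Z^\trans\vct y_t(\bar{\mtx N})$ for each early adjoint call;
\item[(ii)] $\mtx M(\bar{\mtx N},\mtx Z)^\trans\vct y_t(\mtx Z)$ for each late adjoint call;
\item[(iii)] the class of $\vct y_t(\mtx Z)$ for each late adjoint call.
\end{itemize}
The vectors in (i) and (ii) have length at most $n$ and are recorded only up to cells of diameter $\omega/2$. So there are at most $\exp(A_2D_*+\Oh(\mathcal E))$ labels.

We claim that $\Gamma_{\mtx Z'}\subset\Omega_{\mtx Z}$ whenever $\mtx Z$ and $\mtx Z'$ are useful and have the same label. Let $\mtx N\in\Gamma_{\mtx Z'}$. The entries of $(\mtx Z-\mtx Z')\mtx V^\trans$ are at most $\varrho$ in magnitude, so $\mtx M(\mtx N,\mtx Z)\in\mathcal B$. We follow its run call by call.

Before the cut, we compare it with the interior run on $\mtx M(\mtx N,\mtx Z')$. The forward products are identical. The adjoint products differ by $\mtx V(\mtx Z-\mtx Z')^\trans\vct y_t(\mtx N)$. This has norm at most $\omega$, by (i) and the bounds $\|\vct y_t(\mtx N)-\vct y_t(\bar{\mtx N})\|_2\le\omega/2$ and $\|\mtx Z-\mtx Z'\|_2\le1$. So the responses agree, and the run reaches the common state of $\mathcal N_1$.

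After the cut, we compare it with the run on $\mtx M(\mtx N'',\mtx Z)$ for any $\mtx N''\in\Omega_{\mtx Z}$. The forward products are again identical. An adjoint call has argument $\vct y_t(\mtx Z)$, and
\begin{align*}
\mtx M(\mtx N,\mtx Z)^\trans\vct y_t(\mtx Z)-\mtx M(\mtx N,\mtx Z')^\trans\vct y_t(\mtx Z')
={}&\mtx U(\mtx N-\bar{\mtx N})^\trans\bigl(\vct y_t(\mtx Z)-\vct y_t(\mtx Z')\bigr)\\
&+\mtx M(\bar{\mtx N},\mtx Z)^\trans\vct y_t(\mtx Z)-\mtx M(\bar{\mtx N},\mtx Z')^\trans\vct y_t(\mtx Z').
\end{align*}
By (ii) and (iii) this has norm at most $\omega$. The run on $\mtx M(\mtx N,\mtx Z')$ is interior, so the response is the one recorded in $\tau$. The two late runs therefore coincide, and the claim follows.

For a label $J$, let $\mathcal C_J$ be the union of the sets $\Gamma_{\mtx Z}$ over the useful $\mtx Z$ with label $J$. By the claim, every such $\mtx Z$ satisfies
\begin{equation}\label{eq:sandwich}
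\Gamma_{\mtx Z}\subset\mathcal C_J\subset\Omega_{\mtx Z},\qquad\text{and so}\qquad|\Gamma_{\mtx Z}|\ge\tfrac14|\mathcal C_J|.
\end{equation}

\paragraph{Step 7: counting.}
For a $d$-tuple $(\mtx N_1,\dots,\mtx N_d)$ in $\mathcal N_*$, let its $\hull$ be the set of points of $\mathcal N_*$ of the form $\sum\lambda_i\mtx N_i$ with $\sum\lambda_i=1$ and $|\lambda_i|\le1$. Call the tuple \emph{rich} if $|\hull|\ge\vartheta'|\mathcal N_*|$.

Any $d+1$ points of $\R^{m\times p}$ are affinely dependent. Dividing the dependence by a coefficient of largest magnitude shows that one point lies in the hull of the others. By symmetry, the hull of $d$ independent uniform points of $\Gamma_{\mtx Z}$ covers on average at least a fraction $1/(d+1)$ of $\Gamma_{\mtx Z}$. So it covers at least a fraction $1/(2d+2)$ with probability at least $1/(2d+2)$. If $\mtx Z$ is useful, such a tuple is rich.

Fix a label $J$. Draw $\mtx N_1,\dots,\mtx N_d$ uniformly and independently from $\mathcal C_J$, independently of $\mtx Z$. Let $\mathcal F$ be the event that $\mtx Z$ is useful with label $J$, all the $\mtx N_i$ lie in $\Gamma_{\mtx Z}$, and the tuple is rich. Conditioning on $\mtx Z$ and using \eqref{eq:sandwich},
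\[
\Pr[\mathcal F]\ge\frac{4^{-d}}{2d+2}\,\Pr[\mtx Z\text{ is useful with label }J].
\]
On $\mathcal F$, the bound \eqref{eq:orth} holds for all pairs in the tuple. At the cost of a factor $2d$, it then holds for all pairs in the hull. So each of the $q$ independent columns of $\mtx Z$ lies in $\poly\cdot P(\hull)$. Conditioning on the tuple and using \eqref{eq:regular} and \eqref{eq:gaps},
\[
\Pr[\mathcal F]\le\exp\Bigl(-q\Bigl(1-\frac\nu{2n}\Bigr)D_*+\Oh(qm\ell)\Bigr)\le\exp\bigl(-(A_2+\nu/2)D_*+\Oh(\mathcal E)\bigr).
\]
We combine the two bounds, note that $d=\Oh(\mathcal E)$, and sum over the labels. This gives
\[
\vartheta/4\le\exp\bigl(-\nu D_*/2+\Oh(\mathcal E)\bigr),
\]
so $\nu D_*=\Oh(\mathcal E)$. On the other hand, \eqref{eq:regular} and \eqref{eq:scales} give $\nu D_*\ge c_1^2\mathcal E/4$. For large $c_1$ this is a contradiction, so \eqref{eq:contra} is false.
\end{proof}

\end{document}
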